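\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage,hyperref,algorithm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\S}{\mathcal{S}}

\begin{document}

\title{Scalable Rational Secret Sharing with Fixed Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reconstruction of a shared secret by selfish players who
talk over private channels and cannot be made to speak simultaneously.
Dani, Movahedi and Saia proved that, for every $n\ge 3$, the
$n$-out-of-$n$ problem has an exact, everlasting Nash equilibrium with
$O(\log n)$ expected bits per player and $O(\log n)$ expected latency.
Their mechanism hides each player's role from him, moves the players
around a tree in every round, and authenticates every message.

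We give a simpler proof of their theorem, using a mechanism that does
none of these things. All roles are public and the shares go up a fixed
tree once. Two players then hide the final computation among tests
whose answers they already know. The analysis is elementary and treats
all $n\ge 3$ alike. For secrets of constant size, it also lowers the
expected communication to $O(1)$ bits per player.
\begin{flushright}
\emph{``Trust, but verify.''}\\ - Russian proverb
\end{flushright}
\end{abstract}

\section{Introduction}

Secret sharing divides a secret among $n$ players so that they must
cooperate to recover it. In \emph{rational} secret sharing~\cite{HT},
a player cooperates only if doing so serves him, and he may well prefer
to be the only one who learns the secret. The reconstruction protocol
must therefore be a Nash equilibrium. When $n$ is large, we also want
it to be \emph{scalable}, with communication per player and latency
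that grow slowly in $n$.

Dani, Movahedi and Saia~\cite{DMS} showed that both goals can be met
whenever $n\ge3$. In this paper we give a short, self-contained proof
of their main theorem.

\subsection{The Problem}

A dealer hands each player a finite private input and then leaves. The
inputs of any $n-1$ players must reveal nothing about the secret. The
players communicate in synchronous steps over private point-to-point
channels. A player may \emph{rush}, that is, read the messages sent to
him in a step before choosing his own. There is no broadcast channel
and no limit on computation. A player \emph{learns} the secret if he
outputs it, and every player prefers learning it to not learning it.
We assume nothing about whether he wants the others to learn it.

\subsection{Related Work}

Halpern and Teague~\cite{HT} introduced the problem, together with the
idea of a random number of rounds. They also derived their general
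protocol from one for three players. Hiding one definitive round among
fake ones has since become standard~\cite{GK,ADGH,KN}. Kol and
Naor~\cite{KN} handled rushing without cryptography, obtaining an
everlasting $\epsilon$-Nash equilibrium over a broadcast channel. Other
protocols that do without simultaneous messages use computational
assumptions~\cite{FKN} or some honest players~\cite{OPRV,MR}. There is
also related work on replacing a mediator by talk among three
players~\cite{ADH}. The recent four-round construction of
Kuwahara~\cite{Kuw} sends real numbers, so it gives no bound on bits.

The work closest to ours is~\cite{DMS}, which contains the only earlier
proof of the theorem that we know. There, ``short'' players hold data
up to the definitive round, ``long'' players hold more, and nobody may
know which kind he is. Maintaining this uncertainty takes a second
geometric random variable, a new placement of the players in each
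round, and shared masks that conceal future placements. The analysis
must then bound what a player infers from his input length and his
positions.

Our ingredients have precedents. From~\cite{DMS} we take the combining
of shares along a tree, and the observation that the end of the game
cannot be concealed when two players signal it. Signalling the end by
silence comes from~\cite{KN}, and falling back on the latest candidate
secret appears in~\cite{FKN,DMS}. Our tests are a form of the
\emph{ringers} of Golle and Mironov~\cite{GM}. Rounds that a player
knows to be fake were used by Asharov and Lindell~\cite{AL}. Hidden
coefficients that make tampering unpredictable go back to Tompa and
Woll~\cite{TW} and Rabin and Ben-Or~\cite{RB}, and repeated majorities
of three go back to von Neumann~\cite{vN}. Our contribution is a
combination of these ideas in which no role has to be hidden.

\subsection{Our Results}

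Let $\S$ be the set of secrets. Let $\gamma>0$ be the margin by which
the players prefer cooperating to guessing, as defined in
equation~\eqref{eq:gamma} below.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is a secret sharing protocol such that:
\begin{itemize}
\item The inputs of any $n-1$ players are independent of the secret.
\item Following the protocol is an everlasting Nash equilibrium, and it
leads every player to learn the secret with probability $1$.
\item In expectation, each player sends
$O(\gamma^{-1}\log(|\S|/\gamma))$ bits and the latency is
$O(\log n+\gamma^{-1})$.
\end{itemize}
\end{theorem}

The standing assumptions of~\cite{DMS} give $|\S|=O(n)$ and
$\gamma^{-1}=O(1)$. Both costs are then $O(\log n)$, which is Theorem~1
of that paper. If $|\S|$ is constant, each player sends $O(1)$ bits in
expectation.

\subsection{Our Approach}

The shares are first combined along a tree, until players 2 and 3 hold
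values $m_2$ and $m_3$ such that the secret is $k_2m_2+k_3m_3$. Only
player 1 knows the coefficients $k_2,k_3$. Players 2 and 3 send him a
sequence of pairs, and he returns this linear combination of each pair.
The last pair is the real one, and all earlier pairs are tests. When
the pairs stop coming, player 1 knows that his last answer was the
secret. The three then spread it by majority vote.

Each way of cheating fails for a simple reason. A player who alters a
value has his error multiplied by a coefficient he does not know, so he
cannot correct the result. If player 1 alters or withholds an answer,
he most likely fails a test and never receives the real pair. Once a
player is sure of the secret, he has only votes left to cast, and he
can be outvoted.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} gives
the mechanism, and Section~\ref{sec:analysis} proves
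Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} closes with two
questions.

\section{Notation and Preliminaries}\label{sec:prelim}

The players are numbered $1,\dots,n$. They have a common prior $\D$ for
the secret $s$ on the finite set $\S$, and $p$ denotes the largest
probability that $\D$ gives to one element. The analysis in~\cite{DMS}
is for uniform $\D$, where $p=1/|\S|$.

\subsection{Utility Functions}

An \emph{outcome} consists of the secret and the players' outputs. An
output that is missing or outside $\S$ is recorded as $\bot$. Each
player's utility is a function of the outcome. Let $U_j^+$ and $U_j$ be
the largest and smallest utilities of player $j$ over outcomes in which
he learns the secret, and let $U_j^-$ be his largest utility over the
other outcomes. Then $U_j^+\ge U_j>U_j^-$. Put
\begin{equation}\label{eq:gamma}
\U=\max_j\frac{U_j^+-U_j^-}{U_j-U_j^-},
\qquad \gamma=\frac1\U-p .
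\end{equation}
We assume $\gamma>0$. For uniform $\D$ this is exactly the hypothesis
$\U<|\S|$ of~\cite{DMS}. In that paper $\U$ is a constant, so $\gamma$
is at least the positive constant $1/\U-1/(\lfloor\U\rfloor+1)$.

Set $\beta=\gamma/2$, so that $p+\beta<1/\U$. Let $q$ be the least
power of two with $q\ge\max\{|\S|,\,1+1/\beta\}$. We regard $\S$ as a
subset of the field $\F$ of size $q$, and write
$\F^*=\F\setminus\{0\}$.

\subsection{Game Theoretic Concepts}

A player's \emph{view} consists of his input, the current time and the
messages he has received. A protocol is a \emph{Nash equilibrium} if no
player can raise his expected utility by deviating alone. It is
\emph{everlasting}~\cite{KN} if this remains true when the player
conditions on any view he can reach in honest play and deviates from
then on.

\section{Algorithm for All Players Present}\label{sec:alg}

We describe who talks to whom in Section~\ref{sec:tree}, and what they
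say in Section~\ref{sec:protocol}.

\subsection{The Communication Tree}\label{sec:tree}

The tree has nodes $1,\dots,n+1$. Node 1 is the root, and the parent of
node $i\ge2$ is $\lfloor i/2\rfloor$. Player $i$ operates node $i$, and
player 1 also operates the leaf $n+1$. Thus every player operates
exactly one non-root node. Since $n\ge3$, the leaf $n+1$ is not a child
of the root, so nobody operates both a node and its parent.

For spreading the secret, each player $i\ge4$ has three \emph{sources},
namely the players
\[
\lfloor i/2\rfloor-1,\qquad \lfloor i/2\rfloor,\qquad
\lfloor i/2\rfloor+1 .
\]
All three lie between $1$ and $i-1$, and each player is a source for at
most six others.

\subsection{Our Algorithm}\label{sec:protocol}

The dealer runs Algorithm~\ref{alg:dealer}. We call the keys, shares
and tests, together with $X$, \emph{the deal}. For non-root nodes $i$
define, from the leaves upward,
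\begin{equation}\label{eq:m}
m_i=x_i+\sum_{c\text{ a child of }i}k_c\,m_c .
\end{equation}
Expanding this recursion gives
\begin{equation}\label{eq:s}
k_2m_2+k_3m_3=\sum_{i=2}^{n+1}K_ix_i=s .
\end{equation}
The players run Algorithm~\ref{alg:player}. In its first two stages
nobody is due to send and receive in the same step, so rushing reveals
nothing there.

\begin{algorithm}[ht]
\caption{Dealer's Protocol}\label{alg:dealer}
Each choice below uses fresh randomness.
\begin{enumerate}
\item For each node $i\ge2$, choose a uniform \emph{key}
$k_i\in\F^*$ and give it to the operator of the parent of $i$. Define
$K_1=1$ and $K_i=k_iK_{\lfloor i/2\rfloor}$.
\item Choose \emph{shares} $x_2,\dots,x_{n+1}\in\F$ uniformly subject
to $\sum_{i\ge2} K_ix_i=s$. Give $x_i$ to the operator of node $i$.
\item Choose $X\ge1$ with $\Pr(X=t)=\beta(1-\beta)^{t-1}$. For
$1\le t<X$, create a \emph{test} $(a_t,b_t,z_t)$: draw $z_t$ from $\D$,
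and draw $(a_t,b_t)\in\F^2$ uniformly subject to $k_2a_t+k_3b_t=z_t$.
\item Give $X$ and the list $(a_t,z_t)_{t<X}$ to player 2. Give $X$ and
the list $(b_t,z_t)_{t<X}$ to player 3.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Players' Protocol}\label{alg:player}
Unexpected messages are ignored, and malformed ones count as missing.

\medskip
\emph{Up-Stage.} One level per step, deepest first, each node $i\ge4$
evaluates~\eqref{eq:m} on the values received from its children and
sends the result to its parent. A missing value is read as $0$.
Players 2 and 3 also evaluate~\eqref{eq:m}, but keep their results,
calling them $a_X$ and $b_X$ respectively.

\medskip
\emph{Exchange.} Each round $t=1,2,\dots$ takes two steps and involves
those of players 1, 2, 3 who have not yet left.
\begin{enumerate}
\item Player 2 sends $a_t$, and player 3 sends $b_t$, to player 1.
\item If player 1 receives both values, he sends the \emph{answer}
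$k_2a_t+k_3b_t$ to both players. Otherwise he outputs his latest answer
($0$ if there is none) and leaves the Exchange.
\end{enumerate}
Each of players 2 and 3 then checks the answer. If it is missing, or if
$t<X$ and it differs from $z_t$, he quits the game with no output.
Otherwise, if $t=X$, he outputs it and leaves the Exchange.

\medskip
\emph{Down-Stage.} A player who outputs a value sends it to everyone
for whom he is a source. Each player $i\ge4$ records the first value
that each of his sources sends after the Up-Stage. As soon as two of
these agree, he outputs their common value.
\end{algorithm}

\section{Analysis of Algorithm for All Players Present}
\label{sec:analysis}

We first check that the dealer's scheme is an $n$-out-of-$n$ scheme.

\begin{lemma}\label{lem:shares}
Fix a node $\ell\ge2$. Given $s$, the keys, $X$ and the tests, the
shares $x_i$ with $i\ne\ell$ are independent and uniform. Hence the
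deal with $x_\ell$ deleted is independent of $s$, and so are the inputs
of any $n-1$ players.
\end{lemma}

\begin{proof}
Since $K_\ell\ne0$, every choice of the other shares extends to exactly
one solution of $\sum K_ix_i=s$. This is the first claim. The rest
follows because the keys, $X$ and the tests are drawn independently of
$s$, and each player holds a share that is given to nobody else.
\end{proof}

Next we show that a secret with an unknown error added to it is of
little use.

\begin{lemma}\label{lem:guess}
Let $s\sim\D$, let $k$ be uniform in $\F^*$ and independent of $s$, and
fix $e\in\F^*$. Every function $g$ satisfies
$\Pr(g(s+ek)=s)\le p+\beta$.
\end{lemma}

\begin{proof}
For each $y\in\F$, at most one pair $(s,k)$ has $s=g(y)$ and $s+ek=y$.
That pair has probability at most $p/(q-1)$. Summing over $y$ gives
$pq/(q-1)=p+p/(q-1)\le p+\beta$.
\end{proof}

Now let player $j$ use an arbitrary deterministic strategy while the
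others follow the protocol. We say that $j$ \emph{lies} if he changes
or omits a message required of him in the Up-Stage or the Exchange. In
the Up-Stage, an omission is treated as sending $0$.

Until $j$ lies, the others act in these two stages exactly as in honest
play. Indeed, the only extra message that is not ignored there is one
from player 2 or 3 in round $X+1$. It has no effect, because the other
of the two is silent in that round.

\begin{lemma}\label{lem:nolie}
In any execution in which $j$ does not lie, every other player
outputs $s$. If everyone follows the protocol, everyone outputs $s$.
\end{lemma}

\begin{proof}
All tests are passed, and by~\eqref{eq:s} the answer in round $X$ is
$s$. So the honest players among $1,2,3$ output $s$. Consider an honest
player $i\ge4$. At least two of his sources are honest, and by
induction on $i$ they send him $s$. No other value can get two votes,
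so he outputs $s$.
\end{proof}

The last lemma shows that a liar is unlikely to learn the secret,
whatever he does afterward. Let $E_v$ be the event that $j$ tells his
first lie at view $v$. We consider only $v$ with $\Pr(E_v)>0$. The
strategy is deterministic, so $v$ determines the lie, and $E_v$ is
simply the event that honest play would give $j$ the view $v$.

\begin{lemma}\label{lem:lie}
$\Pr(j\text{ outputs }s\mid E_v)\le p+\beta$.
\end{lemma}

\begin{proof}
There are three kinds of first lie.

\medskip\noindent
\emph{Case (1): in the Up-Stage, $j$ sends $m_i+d$ from a node $i\ge4$,
with $d\ne0$.} This includes player 1 at node $n+1$. By symmetry,
suppose that $i$ lies below node 2. Let $W$ be the deal with $x_2$ and
$k_i$ deleted. It determines the input of $j$ and everything he
receives in the Up-Stage, and hence whether $E_v$ occurs. It also
determines $m_3$. Fix any value of $W$ for which $E_v$ occurs. The
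tests involve only the keys $k_2,k_3$, so by Lemma~\ref{lem:shares}
this leaves the joint distribution of $(s,k_i)$ unchanged.

Because of the lie, player 2 computes a value $m_2'$ satisfying
\[
k_2m_2'+k_3m_3=s+dK_i=s+ek_i,
\qquad\text{where } e=dK_{\lfloor i/2\rfloor}\ne0\text{ is fixed.}
\]
After the Up-Stage, the honest players use only $k_2,k_3,X$, the tests,
$m_2'$, $m_3$ and the messages they subsequently receive. So the rest
of the execution, including the output of $j$, is a function of
$s+ek_i$. Lemma~\ref{lem:guess} gives the bound.

\medskip\noindent
\emph{Case (2): $j\in\{2,3\}$ lies in round $t\le X$.} By symmetry, let
$j=2$. Let $W$ consist of $X$, the list $(a_r,z_r)_{r<X}$, the shares
other than $x_3$, and the keys other than $k_2,k_3$. It determines the
view of $j$ up to the lie. Whatever $k_2$ and $k_3$ are, each test
value $a_r$ is uniform and independent of $z_r$. Together with
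Lemma~\ref{lem:shares}, this shows that $W$ is independent of
$(s,k_2)$. Fix any value of $W$ for which $E_v$ occurs.

If $j$ omits his message, player 1 leaves and $j$ hears nothing more.
If $j$ sends $a_t+d$ with $d\ne0$, the answer is $z_t+dk_2$ when $t<X$,
and $s+dk_2$ when $t=X$. Player 3 has then either seen a failed test or
finished. He is silent in the next round, so this answer is the last
message $j$ receives. Thus the output of $j$ is either independent of
$s$, and correct with probability at most $p$, or a function of
$s+dk_2$, to which Lemma~\ref{lem:guess} applies.

\medskip\noindent
\emph{Case (3): $j=1$ lies in round $t\le X$.} His view consists of his
input $(x_{n+1},k_2,k_3)$ and the first $t$ pairs $(a_r,b_r)$. Apply
Lemma~\ref{lem:shares} with $\ell=3$. Given the keys, $X$, the tests
and $x_4,\dots,x_{n+1}$, the secret has distribution $\D$, and $x_2$ is
uniform and independent of it. The same is then true of $a_X=m_2$,
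which is $x_2$ plus a fixed quantity, and $b_X=m_3$ is determined
by~\eqref{eq:s}. So the real pair is distributed exactly like one more
test pair. That is, given $X$ and the input of player 1, all $X$ pairs
are independent, with a common distribution that does not depend on
$X$. His input is also independent of $X$. Hence $\Pr(E_v\mid X=r)$ is
the same for all $r\ge t$, and it is zero for $r<t$. It follows that
\[
\Pr(X=t\mid E_v)=\Pr(X=t\mid X\ge t)=\beta .
\]

By symmetry, suppose that the answer to player 2 is wrong or missing.
If $X>t$, then player 2 quits without having sent anything that uses
$x_2$. So the event $E_v\cap\{X>t\}$, and the output of $j$ on that
event, are determined by the deal with $x_2$ deleted. By
Lemma~\ref{lem:shares}, the output is correct with probability at most
$p$ given this event. The total is at most
$\beta+(1-\beta)p\le p+\beta$.
\end{proof}

The theorem now follows by comparing payoffs and counting messages.

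\begin{proof}[Proof of Theorem~\ref{thm:main}]
Secrecy is Lemma~\ref{lem:shares}, and Lemma~\ref{lem:nolie} shows that
honest play lets everyone learn the secret.

For the equilibrium, fix a player $j$ and condition on any view that he
reaches in honest play, possibly the initial one. Let him deviate from
then on. By averaging over his coins, we may assume that his strategy
is deterministic. Partition the deals consistent with this view into
those on which he never lies and the countably many events $E_v$, where
$v$ equals or extends the view.

On a deal where he never lies, all the others output $s$ by
Lemma~\ref{lem:nolie}. Either he also outputs $s$, and the outcome is
the honest one, or he does not, and he is worse off. Given $E_v$,
Lemma~\ref{lem:lie} bounds his expected utility by
\[
U_j^-+(p+\beta)(U_j^+-U_j^-)
\;<\;U_j^-+\frac{U_j^+-U_j^-}{\U}\;\le\;U_j ,
\]
whereas honest play gives him at least $U_j$ on every deal. He gains on
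no part of the partition, so the protocol is an everlasting Nash
equilibrium.

Finally we count costs. A player sends at most one field element in the
Up-Stage, $2X$ in the Exchange and six in the Down-Stage. Since $X$ has
mean $1/\beta$, he sends at most
$(7+2/\beta)\log_2q=O(\gamma^{-1}\log(|\S|/\gamma))$ bits in
expectation. The Up-Stage takes at most $\log_2(n+1)$ steps, and the
Exchange at most $2X+2$. The sources of a player numbered at most
$2^r+2$ are numbered at most $2^{r-1}+2$. By induction, all players up
to $2^r+2$ have output within $r$ further steps. The expected latency
is therefore $O(\log n+\gamma^{-1})$.
\end{proof}

\subsection{Some Remarks}

\subsubsection{Strictness}

As in~\cite{DMS}, the equilibrium is not strict, since ignored messages
and outvoted votes cost nothing. It does have the weaker form of
strictness noted there. A deviation that changes the outcome must
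involve a lie or a wrong output by the deviator. If this happens with
positive probability, the proof above shows that his expected utility
strictly falls.

\subsubsection{Backwards Induction}

There is no commonly known last round. Players 2 and 3 know $X$, but
Case (2) shows that they strictly prefer to cooperate even in round
$X$. Whenever player 1 has to answer, he gives probability exactly
$\beta$ to the current round being definitive, however long the game
has lasted.

\section{Conclusion}\label{sec:conclusion}

We have proved the main theorem of~\cite{DMS} with one fixed tree,
public roles, one geometric random variable and no authentication tags.
Two questions lie beyond that theorem. First, can tests also simplify
the second mechanism of~\cite{DMS}, which allows absent players?
Second, can the Exchange be made to resist coalitions?
Like~\cite{DMS}, we consider only unilateral deviations. Players 1 and
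2 together would recognize the definitive round, so resisting collusion
or bribery would need a further idea.

\begin{thebibliography}{99}

\bibitem{ADGH} I.~Abraham, D.~Dolev, R.~Gonen and J.~Halpern.
Distributed computing meets game theory: robust mechanisms for rational
secret sharing and multiparty computation. In \emph{PODC}, 2006.

\bibitem{ADH} I.~Abraham, D.~Dolev and J.~Halpern. Lower bounds on
implementing robust and resilient mediators. In \emph{TCC}, 2008.

\bibitem{AL} G.~Asharov and Y.~Lindell. Utility dependence in correct
and fair rational secret sharing. In \emph{CRYPTO}, 2009.

\bibitem{DMS} V.~Dani, M.~Movahedi and J.~Saia. Scalable mechanisms for
rational secret sharing. arXiv:1205.0581, 2012.

\bibitem{FKN} G.~Fuchsbauer, J.~Katz and D.~Naccache. Efficient
rational secret sharing in standard communication networks. In
\emph{TCC}, 2010.

\bibitem{GM} P.~Golle and I.~Mironov. Uncheatable distributed
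computations. In \emph{CT-RSA}, 2001.

\bibitem{GK} S.~D.~Gordon and J.~Katz. Rational secret sharing,
revisited. In \emph{SCN}, 2006.

\bibitem{HT} J.~Halpern and V.~Teague. Rational secret sharing and
multiparty computation. In \emph{STOC}, 2004.

\bibitem{KN} G.~Kol and M.~Naor. Games for exchanging information. In
\emph{STOC}, 2008.

\bibitem{Kuw} K.~Kuwahara. When communication design substitutes for
information design. arXiv:2612.44555, 2026.

\bibitem{MR} W.~K.~Moses Jr.\ and C.~Pandu Rangan. Rational secret
sharing over an asynchronous broadcast channel with information
theoretic security. arXiv:1112.4033, 2011.

\bibitem{OPRV} S.~J.~Ong, D.~Parkes, A.~Rosen and S.~Vadhan. Fairness
with an honest minority and a rational majority. In \emph{TCC}, 2009.

\bibitem{RB} T.~Rabin and M.~Ben-Or. Verifiable secret sharing and
multiparty protocols with honest majority. In \emph{STOC}, 1989.

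\bibitem{TW} M.~Tompa and H.~Woll. How to share a secret with cheaters.
\emph{Journal of Cryptology}, 1:133--138, 1988.

\bibitem{vN} J.~von Neumann. Probabilistic logics and the synthesis of
reliable organisms from unreliable components. In \emph{Automata
Studies}, Princeton University Press, 1956.

\end{thebibliography}
\end{document}
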